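\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\ib}{\mathbf{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\tr}{\operatorname{\mathsf{Tr}}}
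\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\MMSE}{\operatorname{\mathsf{MMSE}}}
\newcommand{\YMMSE}{\operatorname{\mathsf{Y\text{-}MMSE}}}

\title{Geometric planted matchings in high dimensions:\\ A short proof by erasing rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the problem of matching $n$ standard Gaussian points in $\RR^d$ to a shuffled noisy copy, with $d=\omega(\log n)$ and noise variance $d/(b\log n)$. Wee, Yang, Fan and Mao proved an all-or-nothing transition at $b=2$. In particular, for $b<2$, the matchings that get a fixed fraction $\delta$ of the rows right have expected posterior mass $e^{-\Omega(n\log n)}$. We prove their theorem from scratch in about a page. The negative part consists of erasing the signal in $\delta n$ rows, applying H\"older's inequality once, and taking a union bound over the erased set. The resulting bound holds for every estimator. It gives the explicit constant $\delta(1-\sqrt{b/2})^2$ in the exponent, which is attained by a simple estimator when $\delta<1$.
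\end{abstract}

\tableofcontents

\section{Introduction}

Draw $X_1,\dots,X_n$ and $Z_1,\dots,Z_n$ independently from $\cN(0,I_d)$, and let $\Pi_*$ be an independent uniform permutation of $[n]$. The \emph{geometric planted matching} problem asks for $\Pi_*$, given the points $X_1,\dots,X_n$ and
\begin{equation}\label{eq:model}
    Y_i=X_{\Pi_*(i)}+\sigma Z_i,\qquad i=1,\dots,n.
\end{equation}
We fix $b>0$ and let $n\to\infty$ with
\begin{equation}\label{eq:regime}
    \sigma^2=\frac{d}{b\log n},\qquad d=\omega(\log n).
\end{equation}

For $b>2$, all but $o(n)$ of the rows can be matched. Wee, Yang, Fan and Mao \cite{WYFM26} showed that for $b<2$ no positive fraction can be matched, and they did so in a quantitative form: a posterior sample agrees with $\Pi_*$ on $\delta n$ rows with probability $e^{-\Omega(n\log n)}$. Their proof bounds the numerator and the denominator of this posterior probability separately. The numerator requires a spectral calculation over cycle types. The denominator requires a second moment argument conditioned on an event that controls all submatchings. Both also need concentration of the corresponding free energies.

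Here we show that neither quantity has to be estimated. Fix a set of $k\approx\delta n$ rows and erase their signal. Any estimator now gets all of these rows right with probability at most $1/k!=n^{-k+o(k)}$. Restoring the signal is a change of measure whose likelihood ratio is typically $n^{bk/2+o(k)}$, which is too small to compensate when $b<2$. H\"older's inequality makes this precise, and the margin easily pays for the at most $2^n$ choices of the set.

The same argument yields the optimal exponent for the success probability of an estimator. To keep the account complete, we also give short proofs of the mean-squared error, free energy, multi-view and weighted matching results of \cite{WYFM26}. None of these is needed for the main theorem.

\subsection{Related work}

\paragraph{High-dimensional geometric matching.}
Kunisky and Niles-Weed \cite{KNW22} and Dai, Cullina and Kiyavash \cite{DCK23} analyzed recovery in \eqref{eq:model} and in the equivalent database alignment model. That matching each row separately suffices for almost exact recovery when $b>2$ is predicted in \cite{KNW22} and proved in \cite{DCK23}. Our proof of the positive side uses this idea. Wang, Wu, Xu and Yolou \cite{WWXY22} showed that almost exact recovery fails for $b<2$.

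\paragraph{Proofs of the ``nothing'' phase.}
Apart from \cite{WYFM26}, the closest work is that of Wang and Hu \cite{WH26}, who treat general Gaussian laws and any fixed number of views. Their Theorem~2(b) implies that every estimator has expected overlap $o(n)$ when $b<2$. They add auxiliary labels to lift the model just above the threshold, decode the augmented model, deduce that it is close to a product law in relative entropy, and show by tilting that a positive overlap would contradict this. That theorem does not give the rate $e^{-\Omega(n\log n)}$. They also point out that results of Yarandi and Ganassali \cite{YG26} on attributed graphs give the same transition. Our proof of the negative side uses no augmented model and no achievability result, and it gives the rate.

For independent edge weights, Hou and Liu \cite{HL26} prove a Fano-type inequality with the Sibson information of the whole observation. In the model of Section~\ref{sec:gwm}, it excludes overlap $\delta n$ when $b<2\delta$. They reach all $b<2$, without the exponential rate, through the I-MMSE relation.

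\paragraph{Converses by change of measure.}
The tools we use are classical. Bounding a success probability by H\"older's inequality against a useless channel is Arimoto's strong converse \cite{Ari73}, in the form given by Polyanskiy and Verd\'u \cite{PV10}. The matching lower bound follows the tilting idea of Dueck and K\"orner \cite{DK79}. Conditioning on part of the unknown is also a standard step in converse proofs; see \cite{SC17} for support recovery and \cite[Section~5]{WH26} for exact matching. Our contribution is the observation that Arimoto's bound, applied separately to each possible set of correctly matched rows, survives a union bound and gives the entire ``nothing'' phase.

\section{Main results}

\subsection{Two-view geometric planted matching}

Stack the vectors in \eqref{eq:model} as rows, so that $\Yb=\Pi_*\Xb+\sigma\Zb$. A map $\Pi:[n]\to[n]$ is identified with the zero-one matrix that has its ones at the positions $(i,\Pi(i))$. The \emph{overlap} $\tr\Pi_*\Pi^\top$ is then the number of $i$ with $\Pi(i)=\Pi_*(i)$. With $\mathscr{P}_n$ the set of permutations, posterior averages are
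\begin{equation}\label{eq:posterior}
    \langle f\rangle=\frac1{\cZ}\sum_{\Pi\in\mathscr{P}_n}f(\Pi)\,e^{\tr\Pi\Xb\Yb^\top/\sigma^2},
    \qquad
    \cZ=\sum_{\Pi\in\mathscr{P}_n}e^{\tr\Pi\Xb\Yb^\top/\sigma^2}.
\end{equation}
An \emph{estimator} is a map $\hPi:[n]\to[n]$, not necessarily bijective, computed from $(\Xb,\Yb)$ and independent randomness. A sample $\Pi$ from \eqref{eq:posterior} is one such estimator.

The following is \cite[Theorem~2.1]{WYFM26}, with an explicit constant and with part (i) extended to all estimators.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:regime}.
\begin{enumerate}[(i)]
    \item Fix $b<2$ and $\delta\in(0,1]$, and let $0<C<\delta(1-\sqrt{b/2})^2$. For all large $n$, every estimator satisfies
    \[
        \PP\big[\tr\Pi_*\hPi^\top\ge\delta n\big]\le e^{-Cn\log n}.
    \]
    In particular, $\EE\big\langle\1\{\tr\Pi_*\Pi^\top\ge\delta n\}\big\rangle\le e^{-Cn\log n}$.
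    \item Fix $b>2$ and $\delta\in(0,1)$. Then $\EE\big\langle\1\{\tr\Pi_*\Pi^\top\le(1-\delta)n\}\big\rangle\to0$.
\end{enumerate}
\end{theorem}

The complete proof is in Appendix~\ref{app:main}.

We next recover \cite[Corollary~2.2 and Proposition~2.3]{WYFM26}. The smallest possible mean-squared errors for the permutation and for the matched points are
\[
    \MMSE(b)=\EE\|\Pi_*-\langle\Pi\rangle\|_F^2,
    \qquad
    \YMMSE(b)=\EE\|\Pi_*\Xb-\langle\Pi\rangle\Xb\|_F^2.
\]

\begin{corollary}\label{cor:mmse}
Assume \eqref{eq:regime} with $b<2$ fixed. Then
\[
    \frac{\MMSE(b)}{n}\to1,\qquad
    \frac{\YMMSE(b)}{nd}\to1,\qquad
    \frac{\EE\log\cZ}{n\log n}\to1+\frac b2.
\]
\end{corollary}

The free energy limit is the main input to the proof in \cite{WYFM26}, whereas here it is a consequence of the theorem. Our last two-view result shows that the constant in Theorem~\ref{thm:main}(i) cannot be improved for general estimators. We do not claim that a posterior sample attains it.

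\begin{proposition}\label{prop:sharp}
Assume \eqref{eq:regime}, and fix $b<2$ and $\delta\in(0,1)$. Then
\[
    \frac1{n\log n}\log\sup_{\hPi}\PP\big[\tr\Pi_*\hPi^\top\ge\delta n\big]\to-\delta\big(1-\sqrt{b/2}\big)^2.
\]
\end{proposition}

Corollary~\ref{cor:mmse} and Proposition~\ref{prop:sharp} are proved in Appendix~\ref{app:consequences}.

\subsection{Multi-view geometric planted matching}

In the $K$-view model, $\Xb$ is hidden and the data are
\[
    \Yb^{(a)}=\bar\Pi_*^{(a)}\Xb+\tau\Wb^{(a)},\qquad a=0,\dots,K-1.
\]
Here $\Xb$ and the $\Wb^{(a)}$ are $n\times d$ standard Gaussian matrices, the $\bar\Pi_*^{(a)}$ are uniform permutations, and all of these are independent. The targets are $\Pi_*^{(a)}=\bar\Pi_*^{(0)}(\bar\Pi_*^{(a)})^\top$ for $a\ge1$. The algorithm of \cite{WYFM26} gives each tuple $\ib=(i_0,\dots,i_{K-1})\in[n]^K$ the score
\[
    T_\ib=\sum_{0\le a<a'\le K-1}Y_{i_a}^{(a)\top}Y_{i_{a'}}^{(a')}.
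\]
Each row $i$ of view $0$ proposes a tuple of maximal score among those with $i_0=i$. In view $a$, each proposed row is matched to one of its proposers, and the result is completed arbitrarily to a permutation $\hPi^{(a)}$. This takes $O_K(n^Kd)$ operations.

\begin{theorem}[{\cite[Theorem~2.5]{WYFM26}}]\label{thm:multi}
Fix $K\ge2$ and $b>K/(K-1)$. If $d=\omega(\log n)$ and $\tau^4=d/(b\log n)$, then $n^{-1}\tr\hPi^{(a)}(\Pi_*^{(a)})^\top\to1$ in probability for each $a=1,\dots,K-1$.
\end{theorem}

The original proof of this theorem is already elementary. Appendix~\ref{app:multi} follows its plan and shortens its two estimates. The information-theoretic threshold for $K$ views is now known to be $4/K$ \cite{WH26}.

\subsection{Gaussian weighted matching}\label{sec:gwm}

In the version without geometry, the data are $A=\Pi_*+Z/\sqrt\beta$, where $\beta=b\log n$ and $Z$ is an independent $n\times n$ standard Gaussian matrix. Estimators and the posterior are now based on $A$. The next statement contains \cite[Theorem~2.7 and Corollary~2.9]{WYFM26} and is proved in Appendix~\ref{app:consequences}.

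\begin{theorem}\label{thm:gwm}
Both parts of Theorem~\ref{thm:main}, and the first limit in Corollary~\ref{cor:mmse}, hold for Gaussian weighted matching.
\end{theorem}

\section{Proof overview of Theorem \ref{thm:main}}

\paragraph{The negative result.}
Let $k=\lceil\delta n\rceil$. The usual change of measure erases the signal in all $n$ rows. The probability of $k$ correct matches then drops to at most $n^{-k+o(k)}$. However, each erased row costs relative entropy $d/(2\sigma^2)=\frac b2\log n$, so the comparison is useful only if $\frac b2n<k$, that is, if $b<2\delta$.

We instead fix the set $S$ of $k$ rows that are to be correct, and erase only these. The cost falls to $\frac b2k\log n$. The gain is unchanged to leading order, because even after the rest of $\Pi_*$ is revealed, there are $k!=n^{k-o(k)}$ equally likely ways to match $S$. The condition becomes $b<2$, whatever the value of $\delta$. We compare the two joint laws of the permutation and the data, so the likelihood ratio is a product over $S$ and contains no sum over permutations.

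\paragraph{The positive result.}
Project all the points $X_j$ onto the direction of $Y_i$. The true partner lands near $\sqrt{b\log n}$, while the other projections are standard Gaussians, whose maximum is about $\sqrt{2\log n}$. For $b>2$ the largest projection therefore identifies $\Pi_*(i)$. It identifies $\Pi(i)$ equally well for a posterior sample $\Pi$, so the two agree.

\appendix

\section{Proof of the two-view theorem}\label{app:main}

\subsection{The negative result}

\begin{lemma}\label{lem:erase}
Let $1\le k\le n$, and let $p>1$ satisfy $p(p-1)<\sigma^2$. Every estimator in the model \eqref{eq:model} satisfies
\begin{equation}\label{eq:erase}
    \PP\big[\tr\Pi_*\hPi^\top\ge k\big]
    \le\binom nk\,(k!)^{-\frac{p-1}{p}}\left(1-\frac{p(p-1)}{\sigma^2}\right)^{-\frac{kd}{2p}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $S\subseteq[n]$ with $|S|=k$, and let $\cE_S$ be the event that $\hPi(i)=\Pi_*(i)$ for all $i\in S$. Regard $\PP$ as the joint law of $(\Pi_*,\Xb,\Yb,\hPi)$. Let $\QQ$ be the joint law obtained by setting $Y_i=\sigma Z_i$ for $i\in S$ and changing nothing else. In particular, $\hPi$ is computed from $(\Xb,\Yb)$ by the same rule under both laws.

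Under $\QQ$, the triple $(\Xb,\Yb,\hPi)$ depends on $\Pi_*$ only through the restriction $\Pi_*|_{S^c}$. Given this restriction and the triple, $\Pi_*|_S$ is therefore uniform over the $k!$ bijections from $S$ to $[n]\setminus\Pi_*(S^c)$. At most one of these equals $\hPi|_S$, so
\[
    \QQ[\cE_S]\le\frac1{k!}.
\]

The two laws differ only in the conditional means of the Gaussian vectors $(Y_i)_{i\in S}$ given $(\Pi_*,\Xb)$. Hence
\[
    L:=\frac{\mathrm d\PP}{\mathrm d\QQ}
    =\prod_{i\in S}\exp\left\{\frac{X_{\Pi_*(i)}^\top Y_i}{\sigma^2}-\frac{\|X_{\Pi_*(i)}\|^2}{2\sigma^2}\right\}.
\]
Under $\QQ$, the $2kd$ coordinates of the vectors $X_{\Pi_*(i)}$ and $Y_i/\sigma$, $i\in S$, are i.i.d.\ standard Gaussian. With independent $x,z\sim\cN(0,1)$, integrating over $z$ and then over $x$ gives
\[
    \EE_\QQ L^p
    =\left(\EE\,e^{pxz/\sigma-px^2/(2\sigma^2)}\right)^{kd}
    =\left(\EE\,e^{p(p-1)x^2/(2\sigma^2)}\right)^{kd}
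    =\left(1-\frac{p(p-1)}{\sigma^2}\right)^{-kd/2}.
\]
By H\"older's inequality,
\[
    \PP[\cE_S]=\EE_\QQ[L\1_{\cE_S}]\le\QQ[\cE_S]^{\frac{p-1}{p}}\,(\EE_\QQ L^p)^{\frac1p}.
\]
If the overlap is at least $k$, then $\cE_S$ holds for some $S$. Summing over the $\binom nk$ sets proves \eqref{eq:erase}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $k=\lceil\delta n\rceil$ and $p=\sqrt{2/b}>1$. Since $\sigma^2\to\infty$, Lemma~\ref{lem:erase} applies for all large $n$, and
\[
    -\frac{d}{2p}\log\left(1-\frac{p(p-1)}{\sigma^2}\right)
    \sim\frac{(p-1)d}{2\sigma^2}=(p-1)\frac b2\log n.
\]
Also $\binom nk\le2^n$ and $\log k!\sim\delta n\log n$. The logarithm of the right-hand side of \eqref{eq:erase}, divided by $n\log n$, thus converges to
\[
    -\delta(p-1)\left(\frac1p-\frac b2\right)=-\delta\big(1-\sqrt{b/2}\big)^2<-C.
\]
This proves the bound for all estimators. Taking $\hPi$ to be a sample from \eqref{eq:posterior} gives the posterior statement.
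\end{proof}

\subsection{The positive result}

Let $j^\star(i)$ be the almost surely unique index $j$ that maximizes $X_j^\top Y_i$. By symmetry, the error probability $\varepsilon_n=\PP[j^\star(i)\ne\Pi_*(i)]$ does not depend on $i$.

\begin{lemma}\label{lem:row}
Under \eqref{eq:regime} with $b>2$ fixed, $\varepsilon_n\to0$.
\end{lemma}

\begin{proof}
Condition on $\Pi_*$, fix $c\in(2,b)$, and put $u=Y_i/\|Y_i\|$. For $j\ne\Pi_*(i)$, the vector $X_j$ is independent of $u$, so $X_j^\top u\sim\cN(0,1)$. The probability that any of these projections exceeds $\sqrt{c\log n}$ is at most $n^{1-c/2}\to0$.

On the other hand, $X_{\Pi_*(i)}^\top Y_i$ has mean $d$ and variance $(2+\sigma^2)d=o(d^2)$, and $\|Y_i\|^2/(1+\sigma^2)$ has the $\chi^2_d$ distribution. By Chebyshev's inequality and $\sigma\to\infty$,
\[
    X_{\Pi_*(i)}^\top u=(1+o_\PP(1))\frac{\sqrt d}{\sigma}=(1+o_\PP(1))\sqrt{b\log n}.
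\]
This exceeds $\sqrt{c\log n}$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $\Pi$ is a posterior sample, then $(\Xb,\Yb,\Pi)$ and $(\Xb,\Yb,\Pi_*)$ have the same law. Hence
\[
    \PP[\Pi(i)\ne\Pi_*(i)]\le\PP[\Pi(i)\ne j^\star(i)]+\PP[j^\star(i)\ne\Pi_*(i)]=2\varepsilon_n.
\]
By Markov's inequality, $\Pi$ and $\Pi_*$ differ on at least $\delta n$ rows with probability at most $2\varepsilon_n/\delta\to0$.
\end{proof}

\section{Proofs of the further two-view results}\label{app:consequences}

\subsection{Proof of Corollary \ref{cor:mmse}}

Let $\Pi$ be a posterior sample and put $q_n=\EE\tr\Pi_*\Pi^\top$. Theorem~\ref{thm:main}(i) gives $q_n=o(n)$. Given the data, $\Pi$ and $\Pi_*$ are i.i.d., so expanding the squares yields
\[
    \MMSE(b)=n-q_n,\qquad
    \YMMSE(b)=nd-\EE\sum_{i=1}^nX_{\Pi(i)}^\top X_{\Pi_*(i)}.
\]
The first limit follows.

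For the second limit, let $M=\max_{j,l}|X_j^\top X_l-d\,\1\{j=l\}|$. The last expectation has absolute value at most $dq_n+n\,\EE M$, so it suffices to show that $\EE M=o(d)$. Each quantity inside the maximum is a sum of $d$ independent copies of $x^2-1$ or of $xz$, with $x,z$ independent standard Gaussians. Their moment generating functions are $e^{-t}(1-2t)^{-1/2}$ and $(1-t^2)^{-1/2}$, and both are at most $e^{2t^2}$ for $|t|\le1/4$. Thus, for $0<t\le1/4$,
\[
    e^{t\,\EE M}\le\EE e^{tM}\le2n^2e^{2dt^2}.
\]
Taking $t=\sqrt{(\log n)/d}\to0$ gives $\EE M=O(\sqrt{d\log n})=o(d)$.

For the third limit, we use the I-MMSE identity \cite{GSV05}. It states that if $V$ is a square-integrable random vector and $N$ is an independent standard Gaussian vector, then
\[
    I(V;\sqrt s\,V+N)=\frac12\int_0^s\EE\big\|V-\EE[V\mid\sqrt t\,V+N]\big\|^2\,\mathrm dt.
\]
Apply this conditionally on $\Xb$, with $V=\Pi_*\Xb$ and $s=\sigma^{-2}$. Since $\YMMSE\le nd$, the second limit and bounded convergence give
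\[
    I(\Pi_*;\Yb\mid\Xb)=\frac{\log n}{2d}\int_0^b\YMMSE(b')\,\mathrm db'=\Big(\frac b2+o(1)\Big)n\log n.
\]
By \eqref{eq:posterior}, the conditional entropy of $\Pi_*$ given the data is $\EE\log\cZ-nd/\sigma^2$. Therefore
\[
    \EE\log\cZ=\log n!-I(\Pi_*;\Yb\mid\Xb)+bn\log n=\Big(1+\frac b2+o(1)\Big)n\log n,
\]
as claimed. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

The upper bound is Theorem~\ref{thm:main}(i). For the lower bound, we amplify rows instead of erasing them. Fix $\delta'\in(\delta,1)$ and $\theta>\sqrt{2/b}$, and put $k=\lceil\delta'n\rceil$. Let $\QQ'$ be the law of $(\Pi_*,\Xb,\Yb)$ when $Y_i=\theta X_{\Pi_*(i)}+\sigma Z_i$ for $i\le k$ and the other rows are unchanged. Let $\cE$ be the event that the estimator $j^\star$ is correct on at least $\delta n$ rows.

The index $j^\star(i)$ depends only on $\Xb$ and the direction of $Y_i$. Under $\QQ'$ and for $i\le k$, the row $Y_i/\theta$ follows \eqref{eq:model} with $b$ replaced by $\theta^2b>2$. Lemma~\ref{lem:row} and Markov's inequality give $\QQ'[\cE]\to1$. The data processing inequality for relative entropy, applied to $\1_\cE$, gives
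\[
    \QQ'[\cE]\log\frac1{\PP[\cE]}-\log2
    \le D(\QQ'\,\|\,\PP)=\frac{(\theta-1)^2kd}{2\sigma^2}=(\theta-1)^2\,\frac b2\,k\log n.
\]
Divide by $n\log n$ and let $n\to\infty$. Then let $\delta'\downarrow\delta$ and $\theta\downarrow\sqrt{2/b}$. \qed

\subsection{Proof of Theorem \ref{thm:gwm}}

In the proof of Lemma~\ref{lem:erase}, define $\QQ$ by setting $A_{ij}=Z_{ij}/\sqrt\beta$ for all $i\in S$ and $j\in[n]$. As before, $\QQ[\cE_S]\le1/k!$. Now
\[
    L=\prod_{i\in S}e^{\beta A_{i,\Pi_*(i)}-\beta/2},
    \qquad
    (\EE_\QQ L^p)^{1/p}=e^{(p-1)k\beta/2}=n^{(p-1)bk/2},
\]
so part (i) follows with the same $k$ and $p$.

For part (ii), let $j^\star(i)$ maximize $A_{ij}$ over $j$. In row $i$ of $\sqrt\beta A$, the planted entry has law $\cN(\sqrt{b\log n},1)$ and the others have law $\cN(0,1)$. Comparing them with $\sqrt{c\log n}$ for some $c\in(2,b)$ gives $\varepsilon_n\to0$, and the proof of Theorem~\ref{thm:main}(ii) applies unchanged. Finally, the identity $\MMSE(b)=n-q_n$ still holds, and $q_n=o(n)$ for $b<2$ by part (i). \qed

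\section{Proof of the multi-view positive result}\label{app:multi}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Condition on the permutations. For the analysis, index each row by its latent point, so that $Y_i^{(a)}=X_i+\tau W_i^{(a)}$ and the correct tuples are $(i,\dots,i)$. Write $C_K=\binom K2$, and note that $\tau\to\infty$.

\medskip\noindent\underline{Fluctuations of a score.}
The variable $T_\ib/\tau^2$ is a sum of $d$ independent copies of
\[
    U=\sum_{a<a'}(w_a+x_{i_a}/\tau)(w_{a'}+x_{i_{a'}}/\tau),
\]
where the $w_a$ and $x_j$ are i.i.d.\ standard Gaussian. The following estimates are uniform in $\ib$. As $\tau\to\infty$, we have $U\to\sum_{a<a'}w_aw_{a'}$ in $L^2$, so $\Var U\to C_K$. For $\tau\ge1$ we have $|U|\le K\sum_a(w_a^2+x_{i_a}^2)$, so $\EE e^{c_K|U|}$ is bounded for some $c_K>0$. Taylor expansion then gives
\[
    \log\EE e^{\lambda(U-\EE U)}=\tfrac12\lambda^2\Var U+O_K(|\lambda|^3)\qquad\text{as }\lambda\to0.
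\]
For fixed $\eta>0$, Chernoff's bound with $\lambda=\pm\eta/(C_K\tau^2)$ yields
\begin{equation}\label{eq:tail}
    \PP\big[|T_\ib-\EE T_\ib|\ge\eta d\big]
    \le2\exp\left\{-(1+o(1))\frac{\eta^2d}{2C_K\tau^4}\right\}
    =n^{-\frac{b\eta^2}{K(K-1)}+o(1)}.
\end{equation}

\medskip\noindent\underline{Mean of a score.}
We have $\EE T_\ib=(C_K-D)d$, where $D$ counts the pairs $a<a'$ with $i_a\ne i_{a'}$. Suppose that $\ib$ has $r+1$ distinct entries, with multiplicities $\ell_0,\dots,\ell_r$ and $1\le r\le K-1$. Then
\[
    D=\sum_{s<t}\ell_s\ell_t\ge\sum_{s<t}(\ell_s+\ell_t-1)=r(K-1)-\binom r2\ge\sqrt r\,(K-1),
\]
where the last step uses $\binom r2=(r-\sqrt r)\frac{r+\sqrt r}2\le(r-\sqrt r)(K-1)$.

\medskip\noindent\underline{Union bound.}
Choose $\epsilon\in(0,1)$ such that $\gamma:=(1-\epsilon)^2b(K-1)/K>1$, and fix a row $i$ of view $0$. By \eqref{eq:tail}, its correct tuple scores above $(C_K-\epsilon)d$ with probability $1-o(1)$. A tuple with $r+1\ge2$ distinct entries reaches this level only by exceeding its mean by at least $(D-\epsilon)d\ge(1-\epsilon)\sqrt r\,(K-1)d$. By \eqref{eq:tail}, this has probability at most $n^{-\gamma r+o(1)}$. There are $O_K(n^r)$ such tuples with $i_0=i$, so row $i$ proposes a wrong tuple with probability $o(1)$.

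The number $B$ of wrong proposals thus satisfies $\EE B=o(n)$. In each view, a wrong proposal can spoil its own row and displace at most one correct proposal. Hence $\hPi^{(a)}$ makes at most $2B$ errors, and Markov's inequality completes the proof.
\end{proof}

\end{document}
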